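# Chimeras beyond the Penrose diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev and Mizuhara used the Penrose diagram of the incoherent state to predict where chimeras and clusters exist in the Kuramoto model with a multimodal frequency distribution. Past the first bifurcation, their evidence was numerical.

We prove the predicted scenario for any number of well separated peaks, and we compute its error. The Vlasov equation has an exponentially stable invariant torus whose dimension is the winding number of the Penrose curve. The result holds at finite amplitude and extends to twisted chimeras on rings. For two peaks, the chimera loses stability in a true Andronov–Hopf bifurcation, strictly after the Penrose value. We find the leading term of this delay for every nonresonant secondary transition. For three equally spaced peaks, the last predicted bifurcation can be absent altogether.

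## 1. Introduction

The Kuramoto model (KM) on a graph with adjacency matrix $(a_{ij})$ is the system
$$\dot\theta_i=\omega_i+\frac{2K}{N}\sum_{j=1}^N a_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,N,\tag{1.1}$$
where the frequencies $\omega_i$ are drawn from a density $g$. In the limit $N\to\infty$, the uniform distribution of phases, called mixing, is a steady state. For all-to-all coupling its unstable eigenvalues are the roots of
$$G(\lambda):=\int_{\mathbb R}\frac{g(\omega)\,d\omega}{\lambda-i\omega}=\frac1K,\qquad \operatorname{Re}\lambda>0.$$
They are counted by the winding number of the Penrose curve $G(i\mathbb R)$ about $1/K$.

Suppose that $g$ has several peaks and that the curve crosses the real axis at $1/K^c_1>1/K^c_2>\cdots$. Medvedev and Mizuhara [14] proposed that each crossing adds one coherent cluster. In particular, a chimera, in which one peak is coherent and another is not, should exist for $K^c_1<K<K^c_2$. Yoneda and Yamaguchi [20] had suggested a similar rule on phenomenological grounds. The rule agrees well with simulations, although it relies on the linearization about a state that the system has already left. The authors of [14] describe their treatment of the secondary transitions as experimental, and leave open whether these are bifurcations.

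Rigorous theory covers the neighborhood of mixing [3, 5, 7] and spectrally stable partially locked states (PLS) [8]. Two-cluster states near onset were obtained for even $g$ in [4, 6]. For rational $g$, the Ott–Antonsen Ansatz [17] leads to ordinary differential equations, which were studied in [12, 19]. Closest to our approach are the formal two-scale expansions of Acebrón, Bonilla and coauthors [1, 2], who found that distant peaks decouple to leading order in the noisy KM. We know of no earlier proof of the full scenario of [14], or estimate of its error.

In the present paper we give both for peaks separated by a large distance $\Omega$. Theorems 1 and 6 establish the existence and nonlinear stability of the chimeras and clusters, including the twisted ones. Theorem 2 locates the secondary transitions. For two peaks, the chimera is stable up to an Andronov–Hopf (AH) bifurcation at
$$K_2^*=K_2^c+\frac{(K_2^c)^3q_1^2}{\Omega^2}+O(\Omega^{-3}),\tag{1.2}$$
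where $q_1>0$ is the *second* Fourier moment of the phases in the coherent peak (Theorem 3). The terms containing its order parameter cancel, which explains the accuracy of the Penrose rule. A related cancellation justifies the rule near a double point of the curve, with no assumption of separation (Theorem 4). On the other hand, for widely spaced peaks arranged as in the asymmetric trimodal example of [14], the stable branch passes the third crossing without a bifurcation (Theorem 5).

Section 2 reduces stability in the Vlasov equation to a semilinear problem. Section 3 treats all-to-all coupling, and Section 4 treats ring networks. Section 5 discusses the scope of the results.

## 2. Stability of coherent structures

We assume that the graphs converge to a graphon $W(x-y)$, where $W$ is real, even and integrable on $\mathbb S=\mathbb R/\mathbb Z$. Let $\mathbf W$ denote convolution with $W$. The thermodynamic limit of (1.1) is the Vlasov equation [5]
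$$\partial_tf+\partial_\theta\big\{\big(\omega+2\operatorname{Im}(He^{-i\theta})\big)f\big\}=0,\qquad H=K\mathbf Wz,\qquad z(t,x)=\iint e^{i\theta}f\,d\theta\,d\omega.\tag{2.1}$$
Its solutions are measures transported along the characteristics.

We consider probability densities of the form
$$g(\omega)=\sum_{j=1}^m g_j(\omega-c_j),\qquad \Omega=\min_{j\ne k}|c_j-c_k|,\qquad \varepsilon=\Omega^{-1}.$$
The profiles $g_j\ge0$ are fixed and satisfy two conditions.

**(A1)** For some $\gamma>0$, $g_j$ is holomorphic near the closure of $\Sigma=\{0<\operatorname{Im}\omega\le\gamma(1+|\operatorname{Re}\omega|)\}$ and decays there faster than any power of $|\omega|$.

**(A2)** $g_j$ is even and decreasing on $(0,\infty)$, and $g_j''(0)<0$.

The Gaussian mixtures of [14] are of this form. We set $K_j=(\pi g_j(0))^{-1}$ and number the peaks so that $K_1\le\dots\le K_m<K_{m+1}:=\infty$. Constants in our estimates never depend on the centers $c_j$.

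Let $\Gamma$ be the upper boundary of $\Sigma$, and put
$$\langle b\rangle_j=\int_\Gamma b\,g_j\,d\omega,\qquad \Upsilon_\lambda=\frac1{\lambda-i\omega},\qquad G_j(\lambda)=\langle\Upsilon_\lambda\rangle_j.$$
Then $G(\lambda)=\sum_jG_j(\lambda-ic_j)$ and $\operatorname{Re}G(is)=\pi g(s)$. For $\omega\in\Gamma$ and $\operatorname{Re}\lambda\ge0$,
$$|\Upsilon_\lambda|\le\frac{C}{1+|\lambda|+|\omega|},\qquad |G_j^{(k)}(\lambda)|\le\frac{C_k}{(1+|\lambda|)^{k+1}}.\tag{2.2}$$

Write $f=\sum_jf_j(\theta,\omega-c_j,x)$, where $f_j$ has frequency marginal $g_j$. Let $f_{jl}=\int e^{il\theta}f_j\,d\theta$, and let $z_j=\int f_{j1}\,d\omega$ be the order parameter of peak $j$. We call an initial state *admissible* if its moments $f_{jl}$, $l\ge1$, are boundary values of functions that are continuous on $\Sigma\times\mathbb S$, holomorphic in $\omega$, and $O((1+|\omega|)^{-2})$ uniformly in $l$. We use the distance
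$$\operatorname{dist}(f,\tilde f)=\sup_{j,\ l\ge1,\ \omega\in\Gamma,\ x}(1+|\omega|)^2\,|f_{jl}-\tilde f_{jl}|.$$
An invariant set $\mathcal T$ is called *stable* if there are $\delta,\beta,C,t_0>0$ such that
$$\operatorname{dist}(f(t),\mathcal T)\le Ce^{-\beta t}\operatorname{dist}(f(0),\mathcal T),\qquad t\ge t_0,$$
for all admissible $f(0)$ with $\operatorname{dist}(f(0),\mathcal T)\le\delta$. These initial states need not lie on the Ott–Antonsen manifold.

Let $X=C_b(\Gamma\times\mathbb S)$, and identify $a\in X^m$ with the moments $f_{jl}=g_ja_j^l$. The Ott–Antonsen equations on $\Gamma$ read
$$\dot a_j=i(c_j+\omega)a_j+H-\bar Ha_j^2,\qquad H=\sum_kh_k,\qquad h_k=h_k(a)=K\mathbf W\langle a_k\rangle_k.\tag{2.3}$$
They commute with the rotations $a\mapsto e^{i\phi}a$. The next lemma is a quantitative form of the attraction argument of [18], based on the Möbius structure of the flow [13].

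**Lemma 1.** *Assume (A1). Every solution of (2.3) defined for all $t\in\mathbb R$ with $\|a\|\le1$ represents an admissible solution of (2.1). If a compact invariant set $\mathcal T\subset\{\|a\|<1\}$ is exponentially stable for (2.3), then it is stable for (2.1). The constants depend on the centers only through the stability constants for (2.3).*

*Proof.* For an oscillator of frequency $c_j+\omega$, the variable $w=e^{i\theta}$ obeys $\dot w=i(c_j+\omega)w+H-\bar Hw^2$. For complex $\omega$ and $w$ this gives
$$\tfrac{d}{dt}(1-|w|^2)=2|w|^2\operatorname{Im}\omega-2\operatorname{Re}(\bar Hw)(1-|w|^2).$$
So for $\operatorname{Im}\omega\ge0$ the flow $M_t$ consists of Möbius maps of the closed unit disc into itself. Since $H$ is bounded, $|M_t|\le\varrho<1$ for $\omega\in\Gamma$ and $t\ge1$. For two solutions, the logarithmic derivative of
$$\frac{|w-\tilde w|^2}{(1-|w|^2)(1-|\tilde w|^2)}$$
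is at most $-2\operatorname{Im}\omega$. Hence the image of the disc has diameter $O(e^{-\gamma t})$ on $\Gamma$, and shrinks locally uniformly in $\operatorname{Im}\omega>0$.

Given a complete orbit of (2.3), start this flow from $w=0$ at time $s$ and let $s\to-\infty$. The limit extends $a_j$ holomorphically to $\operatorname{Im}\omega>0$, with $|a_j|\le1$. For almost every real $\omega$, the Poisson measures with moments $a_j^l$ are transported by the flow. By Cauchy's theorem they generate the field $H$. This proves the first claim.

Next let $d_0=\operatorname{dist}(f(0),a^0)$ with $a^0\in\mathcal T$. Put $a_j(t)=M_t(a_j^0)$, where $M_t$ is driven by the field of $f$. Denoting Taylor coefficients by $(\cdot)_k$, we have
$$f_{jl}(t)-g_ja_j(t)^l=\sum_{k\ge1}(M_t^l)_k\big(f_{jk}(0)-g_j(a_j^0)^k\big).\tag{2.4}$$
The coefficients $(M_t)_k$, $k\ge 1$, form a geometric sequence, so $\sum_{k\ge1}|(M_t)_k|=\max_{|w|=1}|M_t(w)-M_t(0)|$. This is at most $2$ on $\Sigma$, which allows us to move the integral defining $z_j$ to $\Gamma$. There it is $O(e^{-\gamma t})$. Thus $a(t)$ solves (2.3) with $H$ perturbed by $O(d_0e^{-\gamma t})$.

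Choose $T$ so that the time-$T$ map of (2.3) halves small distances to $\mathcal T$. By Gronwall's inequality, the distances $D_k$ from $a(kT)$ to $\mathcal T$ satisfy $D_{k+1}\le D_k/2+Cd_0e^{-\gamma kT}$. Hence $a(t)$ is within $Cd_0e^{-\beta t}$ of $\mathcal T$. Finally, on $\Gamma$ and for $t\ge t_0$,
$$\sum_{k\ge1}|(M_t^l)_k|\le(\varrho+Ce^{-\gamma t})^l-\varrho^l=O(e^{-\gamma t})$$
uniformly in $l$, and the maps $w\mapsto w^l$ are uniformly Lipschitz on $|w|\le\varrho$. Now (2.4) gives stability. ∎

By (2.2), multiplication by $i\omega$ is sectorial on $X$ in the sense of [11], and so are its bounded perturbations. The other terms of (2.3) are bounded polynomials in $a,\bar a$. We can therefore use the standard invariant manifold theorem [9, §6.1], in the following form.

**Lemma 2.** *Consider*
$$\dot y=\Xi(y)+N_1(y,w),\qquad \dot w=Lw+N_2(y,w),\qquad y\in\mathbb T^d\times\mathbb R^{d'},\quad\|w\|\le\delta.$$
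*Here $\Xi$ generates translations of the torus and linear rotations, $\|e^{tL}\|\le C_0e^{-\beta t}$, and $N_1,N_2$ are bounded in $C^{k+1}$. There is $\vartheta=\vartheta(C_0,\beta,k)>0$ such that, if $\|N_2\|\le\vartheta\delta$ and $\|DN_1\|,\|DN_2\|\le\vartheta$, then there is an invariant $C^k$ graph $w=\psi(y)$. It attracts the set $\|w\|\le\delta/(2C_0)$ at the rate $e^{-\beta t/2}$, inherits the symmetries of the system, and depends in a $C^k$ way on parameters. All bounds are independent of $\Xi$.*

The graph is the fixed point of $\psi(y)=\int_{-\infty}^0e^{-tL}N_2(y(t),\psi(y(t)))\,dt$. This construction uses $L$ only through the bound on $e^{tL}$, so the domain of $L$ need not be dense. The field $\Xi$ drops out of the estimates because $D\Xi$ is constant and skew-symmetric. A set that is exponentially stable within the graph is exponentially stable for the full system.

## 3. Bifurcations: from chimeras to clusters

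In this section $W\equiv1$ and $K>0$, and we drop the variable $x$.

### 3.1 Unimodal $g$

We begin with one isolated peak. Omitting the index $j$ except in $K_j$, we have
$$\dot b=i\omega b+h-\bar hb^2,\qquad h=K\langle b\rangle.\tag{3.1}$$
For $\eta>0$ and $\operatorname{Im}\omega>0$, let
$$S=\sqrt{4\eta^2-\omega^2},\quad\operatorname{Re}S>0,\qquad A=\frac{S+i\omega}{2\eta}=\frac{2\eta}{S-i\omega}.$$
Then $|A|<1$, $S=\eta(A+A^{-1})$ and $\operatorname{Re}S\ge\operatorname{Im}\omega$. The function $A$ is an equilibrium of (3.1) when
$$\frac1K=\frac{\langle A\rangle}{\eta}=2\int_{-1}^1\sqrt{1-s^2}\,g(2\eta s)\,ds.\tag{3.2}$$
The right side decreases in $\eta$ from $\pi g(0)$ to $0$, with negative derivative. So there is exactly one solution for $K>K_j$, which is Kuramoto's PLS. Define
$$r=\langle A\rangle=\eta/K,\qquad q=\langle A^2\rangle,\qquad P_\pm(\lambda)=\Big\langle\frac{1\pm A^2}{\lambda+S}\Big\rangle.$$
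For $K\le K_j$ we set $A=\eta=r=q=0$.

The spectral stability of this PLS is known [8, 15]. We need the following sign properties, which will also settle the twisted case. The proof reduces to uniform densities, in the spirit of [15].

**Lemma 3.** *Each of $G,P_+,P_-$ has negative imaginary part for $\operatorname{Re}\lambda\ge0$, $\operatorname{Im}\lambda>0$, and is positive with negative derivative on $[0,\infty)$. For $K>K_j$, moreover, $P_-(0)<P_+(0)=1/K$ and $q>0$.*

*Proof.* The density $g$ is a mixture of the indicators of $(-s,s)$ with weight $-g'(s)\,ds$, which is positive almost everywhere. Let $\operatorname{Re}\lambda>0$. The function
$$T_s(\lambda)=\int_{-s}^s\frac{d\omega}{\lambda-i\omega}=2\arctan\frac s\lambda,\qquad \operatorname{Im}T_s=\log\frac{|\lambda-is|}{|\lambda+is|},$$
has the stated signs, and hence so does $G$.

For $P_\pm$, consider $I_\pm=\int_{-s}^s(1\pm A^2)(\lambda+S)^{-1}d\omega$. If $s\le2\eta$, write $\omega=2\eta\sin\vartheta$. The even part of the integrand is $(1\pm\cos2\vartheta)/(\lambda+2\eta\cos\vartheta)$, which has the stated signs.

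Let $s>2\eta$. The integrand behaves like $i/\omega$ at infinity in the upper half-plane, so its principal value integral over $\mathbb R$ is $\pi$. For $\omega>2\eta$, put $y=\sqrt{\omega^2-4\eta^2}$ and $\varrho=(\omega-y)/(\omega+y)$. At the points $\pm\omega$ we have $S=\mp iy$ and $A^2=-\varrho$. Also $d\omega=\frac{1-\varrho}{1+\varrho}\,dy$. Subtracting the tails from $\pi=\int_0^\infty\frac{2\lambda\,dy}{\lambda^2+y^2}$ gives
$$I_\pm=\int_0^\infty\chi_\pm(y)\frac{2\lambda\,dy}{\lambda^2+y^2},\qquad \chi_\pm=1-\mathbf 1_{\omega>s}\,\frac{(1\mp\varrho)(1-\varrho)}{1+\varrho}.$$
Since $\varrho$ decreases from $1$ to $0$, both $\chi_\pm$ are nonincreasing and go from $1$ to $0$. Thus $I_\pm$ is a positive mixture of the functions $T_y$. By Fatou's lemma, the inequalities for $G$ and $P_\pm$ remain strict as $\operatorname{Re}\lambda\to0$.

Next, $(1+A^2)/S=A/\eta$ and $(1-A^2)/S=\partial_\eta A$. So (3.2) gives $P_-(0)<P_+(0)=1/K$.

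Finally, $\int_{-s}^sA^2d\omega=2s(1-s^2/(6\eta^2))>0$ for $s\le2\eta$. For $s>2\eta$ this integral equals $\int_{|\omega|>s}|A|^2d\omega>0$, because $\int_{\mathbb R}A^2d\omega=0$. Hence $q>0$. ∎

The linearization of (3.1) at $A$ is
$$\dot w=-Sw+K\big(\langle w\rangle-\overline{\langle w\rangle}A^2\big).$$
It is a compact perturbation of $-S$, so its spectrum in $\operatorname{Re}\lambda>-\gamma$ is discrete. Treat $w$ and $\bar w$ as independent. For an eigenfunction, the vector $\mathbf z=(\langle w\rangle,\overline{\langle w\rangle})$ is nonzero and satisfies
$$\mathbf z=K\mathbf J(\lambda)\mathbf z,\qquad \mathbf J=\begin{pmatrix}J_0&-J_2\\-J_2&J_0\end{pmatrix},\qquad J_k=\Big\langle\frac{A^k}{\lambda+S}\Big\rangle.\tag{3.3}$$
The matrix $\mathbf J$ has eigenvectors $(1,\mp1)$ with eigenvalues $P_\pm$. By Lemma 3, the only root of $KP_\pm=1$ in $\operatorname{Re}\lambda\ge0$ is $\lambda=0$ for $P_+$. A Jordan block would require $P_+'(0)=0$. At $b=0$ the eigenvalue equation is $KG=1$. We conclude:

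**(S)** *For $K<K_j$, the linearized flow at $0$ decays exponentially. For $K>K_j$, the linearization at $A$ has a simple eigenvalue $0$ with eigenvector $iA$, and its flow decays exponentially on the spectral complement.*

At a simple root $\lambda$ of $KG=1$, the linearization at $0$ has the eigenvector $K\Upsilon_\lambda$ and the dual functional
$$\ell_\lambda(b)=\frac{\langle\Upsilon_\lambda b\rangle}{K\langle\Upsilon_\lambda^2\rangle}.\tag{3.4}$$
Near $K=K_j$ we use the coordinate $\zeta=\ell_0(b)$, with $\ell_0$ taken at $K_j$. On the center manifold, $\dot\zeta=F(|\zeta|^2,K)\zeta$. The function $F$ is real because of the symmetry $b(\omega)\mapsto\overline{b(-\bar\omega)}$. Differentiating $KG(\lambda)=1$ and applying $\ell_0$ to the cubic term, we find at $(0,K_j)$
$$F=0,\qquad \partial_KF=\frac{-1}{K_j^2G'(0)}>0,\qquad \partial_1F=\frac{K_j^2G''(0)}{2G'(0)}<0,\tag{3.5}$$
since $G''(0)=-\pi g''(0)$. This is the familiar pitchfork bifurcation [3, 7].

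### 3.2 Multimodal $g$

By (2.2), $G(i(c_j+s))=G_j(is)+O(\varepsilon)$ in $C^1$ for bounded $s$. By Lemma 3, this arc of the Penrose curve crosses the real axis once, transversally, at some $s_j=O(\varepsilon)$. The *Penrose values* are
$$K_j^c=\big(\pi g(c_j+s_j)\big)^{-1}=K_j+O(\varepsilon^2).$$

**Theorem 1.** *Let $K$ range over a compact subset of $(0,\infty)\setminus\{K_1,\dots,K_m\}$, and let $d$ be the number of indices with $K_j<K$. For all sufficiently large $\Omega$, the following hold.*

*(a) Mixing has exactly $d$ unstable eigenvalues, that is, roots of $KG=1$ with $\operatorname{Re}\lambda>0$.*

*(b) Equation (2.1) has a stable invariant $d$-torus, with stability constants independent of the centers. On this torus,*
$$z_j=r_je^{i\phi_j}+O(\varepsilon),\quad\dot\phi_j=c_j+O(\varepsilon)\quad(j\le d),\qquad z_j=O(\varepsilon)\quad(j>d).$$

*(c) Along a solution on the torus, let $\theta(t)\in\mathbb R$ be the phase of an oscillator with frequency $c_j+\omega$. If $|\omega|\le2\eta_j-C\varepsilon$, then $\theta-\phi_j$ is bounded. For every $j$ and $\omega$, the limit points of $\theta(t)/t-c_j$ lie between the values of $s\mapsto\operatorname{sgn}(s)\sqrt{(s^2-4\eta_j^2)_+}$ at $s=\omega\pm C\varepsilon(1+|\omega|)$.*

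Thus each of the first $d$ peaks contains a phase-locked cluster, while the others keep their velocity distributions up to $O(\varepsilon)$. For $0<d<m$ the state is a chimera. No arithmetic condition on the centers is needed.

The proof rests on a change of variables that decouples the peaks.

**Lemma 4.** *For large $\Omega$, the map*
$$b_j=a_j+\sum_{k\ne j}\frac{h_k+\bar h_ka_j^2}{i(c_j-c_k+\omega)}\tag{3.6}$$
*is $O(\varepsilon)$-close to the identity on $\|a\|<2$, with all derivatives. It commutes with rotations and transforms (2.3) into*
$$\dot b_j=i(c_j+\omega)b_j+h_j(b)-\overline{h_j(b)}\,b_j^2+\varepsilon R_j(b,K),\tag{3.7}$$
*where $R$ and its derivatives are bounded independently of the centers.*

*Proof.* By (2.2), the reciprocals of the denominators in (3.6) are $O(\varepsilon)$ in $X$. Furthermore,
$$\dot h_k=ic_kh_k+\tilde h_k,\qquad \tilde h_k=K\langle i\omega a_k+H-\bar Ha_k^2\rangle_k,$$
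and $\tilde h_k$ is a bounded polynomial by (A1). When we differentiate (3.6), the terms $h_k-\bar h_ka_j^2$ with $k\ne j$ cancel. What remains is
$$\dot b_j=i(c_j+\omega)b_j+h_j-\bar h_ja_j^2+\sum_{k\ne j}\frac{\tilde h_k+\overline{\tilde h_k}\,a_j^2+2\bar h_ka_j(H-\bar Ha_j^2)}{i(c_j-c_k+\omega)},\tag{3.8}$$
with all fields evaluated at $a$. Substituting $a=b+O(\varepsilon)$ gives (3.7). ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 3, (2.2) and Rouché's theorem, applied on half-discs of a large fixed radius about the points $ic_j$.

For (b), write $b_j=e^{i\phi_j}(A_j+w_j)$ for $j\le d$, with $w_j$ in the spectral complement given by (S). Put $b_j=w_j$ for $j>d$. Then (3.7) becomes
$$\dot\phi_j=c_j+O(\|w\|^2+\varepsilon),\qquad \dot w=Lw+O(\|w\|^2+\varepsilon),$$
and the derivatives of the error terms are $O(\|w\|+\varepsilon)$. The centers enter $L$ only through the scalars $ic_j$, $j>d$, which do not affect $\|e^{tL}\|$. So Lemma 2 applies with a fixed $\delta$.

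Regard the coefficient of $R$ in (3.7) as a parameter. When it vanishes, $\psi=0$. Hence $\psi=O(\varepsilon)$. Since $\sup_\Gamma|A_j|<1$, Lemma 1 gives (b).

For (c), put $\phi_j=c_jt$ if $j>d$, and let
$$\vartheta=\theta-\phi_j+\sum_{k\le d,\ k\ne j}\frac{2\eta_k\cos(\phi_k-\theta)}{c_k-c_j}.$$
Since $\dot\theta=c_j+\omega+2\sum_k\eta_k\sin(\phi_k-\theta)+O(\varepsilon)$, we obtain
$$\dot\vartheta=\omega-2\eta_j\sin\vartheta+O\big(\varepsilon(1+|\omega|)\big).$$
Comparison with $\dot\vartheta=s-2\eta_j\sin\vartheta$ proves both claims. ∎

We turn to the transitions. Suppose that $K_n$ differs from all other $K_j$, and let $|K-K_n|\le\delta$ with $\delta$ small. We repeat the construction above, adding $\zeta=\ell_0(b_n)$ to the variables $\phi=(\phi_1,\dots,\phi_{n-1})$ and using a rotation invariant cutoff in $\zeta$. Without the term $\varepsilon R$, the manifold of Lemma 2 is the product of $n-1$ circles and the center manifold of peak $n$. With this term we get an attracting manifold that is $O(\varepsilon)$-close to the product in $C^k$, for any prescribed $k$. On it,
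$$\dot\phi_j=c_j+\varepsilon\Theta_j(\phi,\zeta,K),\qquad \dot\zeta=\big(ic_n+F(|\zeta|^2,K)\big)\zeta+\varepsilon Z(\phi,\zeta,K).\tag{3.9}$$
Here $\zeta$ ranges over a fixed small disc, $F$ satisfies (3.5), and $\Theta,Z$ are bounded in $C^k$.

We call $c=(c_1,\dots,c_n)$ *nonresonant* if, for fixed $\alpha_0,\tau>0$,
$$|k\cdot c|\ge\alpha_0\Omega|k|^{-\tau}\qquad\text{for all }k\in\mathbb Z^n\setminus\{0\}\text{ with }\textstyle\sum_jk_j=0.\tag{3.10}$$
This is automatic for $n=2$. For larger $n$ it holds along the dilations of almost every configuration.

**Theorem 2.** *Let $n\ge2$ and $K_{n-1}<K_n<K_{n+1}$. Assume (3.10) and fix an integer $p\ge3$. There is $\delta>0$ such that, for all large $\Omega$, there is a number*
$$K_n^*=K_n^c+K_n^3\sum_{j<n}\frac{q_j^2\operatorname{Re}\Lambda_j}{(c_n-c_j)^2}+O(\varepsilon^3),\qquad \Lambda_j=\frac1{1-K_nG(i(2c_j-c_n))},\tag{3.11}$$
*with $q_j$ evaluated at $K_n$, that has the following properties.*

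*(a) For $K_n-\delta\le K\le K_n^*-\varepsilon^p$, there is a stable invariant $(n-1)$-torus with $z_n=O(\varepsilon)$.*

*(b) For $K_n^*+\varepsilon^p\le K\le K_n+\delta$, such a torus exists but is unstable. A stable invariant $n$-torus lies at a distance of order $\sqrt{K-K_n^*}$ from it.*

Every term of the sum in (3.11) is positive. Indeed, by (3.10) the point $2c_j-c_n$ is far from $c_1,\dots,c_n$, so
$$\operatorname{Re}\Lambda_j^{-1}=1-\pi K_ng(2c_j-c_n)\ge1-K_n/K_{n+1}-O(\varepsilon)>0.$$
This also shows that $\Lambda_j$ is bounded.

*Proof.* **Step 1: the tori.** The group $\mathbb T^n$ acts by shifts of $\phi$ and rotations of $\zeta$. Expand the perturbation in (3.9) in the characters $k\in\mathbb Z^n$ of this action. By rotation symmetry, only those with $\sum k_j=0$ occur. Dividing the terms with $k\ne0$ by $ik\cdot c$ gives the generator of a change of variables that removes them to leading order. By (3.10), each such step gains a factor $\varepsilon$ and costs a fixed number of derivatives. After finitely many steps, which change the variables by $O(\varepsilon^2)$, we have
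$$\dot\phi_j=\varpi_j(|\zeta|^2,K)+O(\varepsilon^{2p}),\qquad \dot\zeta=\big(ic_n+\hat F(|\zeta|^2,K)\big)\zeta+O(\varepsilon^{2p}).\tag{3.12}$$
Here $\varpi_j=c_j+O(\varepsilon)$ and $\hat F=F+O(\varepsilon)$, and all estimates hold with as many derivatives as we need.

By (3.5), $\alpha(K)=\operatorname{Re}\hat F(0,K)$ has a unique zero $K_n^*=K_n+O(\varepsilon)$, and $\alpha$ is comparable to $K-K_n^*$. For $|K-K_n^*|\ge\varepsilon^p$, put $\zeta=|\alpha|^{1/2}\xi$ and use the time $|\alpha|t$. Up to terms that are $O(\delta+\varepsilon)$ in $C^2$ on bounded sets, (3.12) becomes
$$\phi'=\text{const},\qquad \xi'=\big(i\,\text{const}+\operatorname{sgn}\alpha-|\partial_1F(0,K_n)|\,|\xi|^2\big)\xi,$$
with real constants. Apply Lemma 2 near $\xi=0$, reversing time if $\alpha>0$. If $\alpha>0$, apply it also near the invariant circle. Together with Lemma 1, this proves (a) and (b). It remains to compute $K_n^*$.

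**Step 2: the neutral mode.** Set $K=K_n^*$, so that $ic_n+\hat F(0,K)=i\varpi_n$ with $\varpi_n$ real. Expand the embedding of the manifold, in the variables of (2.3), as
$$a(\phi)+u(\phi)\zeta+v(\phi)\bar\zeta+O(|\zeta|^2).$$
Let $H$, $U=K\sum\langle u_j\rangle_j$ and $V=K\sum\langle v_j\rangle_j$ be the corresponding fields. Write $D=\sum_{j<n}\varpi_j\partial_{\phi_j}$, with $\varpi_j$ taken at $\zeta=0$. Up to $O(\varepsilon^{2p})$, invariance gives
$$\big(D-i(c_j+\omega)\big)a_j=H-\bar Ha_j^2,\tag{3.13}$$
$$\big(D+i(\varpi_n-c_j-\omega)\big)u_j=U-2\bar Ha_ju_j-\bar Va_j^2,\tag{3.14}$$
$$\big(D-i(\varpi_n+c_j+\omega)\big)v_j=V-2\bar Ha_jv_j-\bar Ua_j^2.\tag{3.15}$$
Denote the mean over $\phi$ by $[\,\cdot\,]$, and rescale $\zeta$ so that $[U]=1$. Since the manifold is $O(\varepsilon)$-close to the product,
$$a_j=A_je^{i\phi_j}+O(\varepsilon)\ \ (j<n),\qquad H=\sum_{j<n}\eta_je^{i\phi_j}+O(\varepsilon),\qquad U=1+O(\varepsilon).$$
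For the same reason $V$, all $v_j$, the $a_j$ with $j\ge n$, and the $u_j$ with $j\ne n$ are $O(\varepsilon)$.

Let $j\le n$. On each Fourier mode allowed by the rotation symmetry, the operators on the left of (3.13)–(3.15) act as multiplication by $i(s-\omega)$. Here $s=k\cdot c+O(\varepsilon(1+|k|))$ is real, with $k\in\mathbb Z^n$ and $\sum k_l=0$. For $k\ne0$,
$$|s-\omega|^{-1}\le C\varepsilon|k|^{\tau+1}.\tag{3.16}$$
This follows from (2.2) and (3.10) if $|k|^{\tau+1}\le\Omega$, and from (2.2) alone otherwise. The case $k=0$ occurs only for the mode $e^{i\phi_j}$ of $a_j$, $j<n$, and for the mean of $u_n$. On all other modes, inverting the operator gains a factor $\varepsilon$. Below, $\Delta_j=c_n-c_j$.

**Step 3: the field $V$.** Fix $j<n$. Let $\hat v_l$ and $\hat V_j$ be the coefficients of $e^{2i\phi_j}$ in $v_l$ and $V$. Then (3.15) gives
$$\hat v_l=\frac{\hat V_j-\delta_{lj}A_j^2}{i(2\varpi_j-\varpi_n-c_l-\omega)}+O(\varepsilon^2).$$
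For $l\le n$, the neglected terms of (3.15) are $O(\varepsilon)$ and (3.16) applies. For $l>n$, they are already $O(\varepsilon^2)$. Applying $K\sum_l\langle\cdot\rangle_l$ and solving for $\hat V_j$, we find
$$\hat V_j=\frac{Kq_j\Lambda_j}{i\Delta_j}+O(\varepsilon^2).\tag{3.17}$$

**Step 4: the peaks $j\ne n$.** The mean of (3.14) is
$$[u_j]=\frac{1-2[\bar Ha_ju_j]-[\bar Va_j^2]}{i(\varpi_n-c_j-\omega)}.$$
For $j>n$, both means in the numerator are $O(\varepsilon^2)$. For $j<n$, the right side of (3.14) is $1+O(\varepsilon)$, so $u_j=1/(i(\Delta_j-\omega))+O(\varepsilon^2)$. With (3.17), this gives
$$[\bar Ha_ju_j]=\frac{\eta_jA_j}{i(\Delta_j-\omega)}+O(\varepsilon^2),\qquad [\bar Va_j^2]=-\frac{Kq_j\bar\Lambda_j}{i\Delta_j}A_j^2+O(\varepsilon^2).$$
Since $r_j=q_j=0$ for $j>n$, in both cases
$$\langle[u_j]\rangle_j=G_j\big(i(\varpi_n-c_j)\big)+K\,\frac{2r_j^2-q_j^2\bar\Lambda_j}{\Delta_j^2}+O(\varepsilon^3).\tag{3.18}$$

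**Step 5: the peak $n$.** For $j=n$, the right side of (3.13) is $H+O(\varepsilon^2)$. Let $H_j=\eta_j+O(\varepsilon)$ be the coefficient of $e^{i\phi_j}$ in $H$. The remaining part of $H$ is $O(\varepsilon)$. By (3.16) and Parseval's identity,
$$2[\bar Ha_n]=\sum_{j<n}\frac{2i|H_j|^2}{c_n-\varpi_j+\omega}+O(\varepsilon^3)=i(s_0-B\omega)+O(\varepsilon^3|\omega|^2),\qquad B=2K^2\sum_{j<n}\frac{r_j^2}{\Delta_j^2},$$
where $s_0=O(\varepsilon)$ is real.

By (3.14) and (3.16), $u_n-[u_n]=O(\varepsilon^2)$. Also $\bar Va_n^2=O(\varepsilon^3)$. So the mean of (3.14) reads
$$i(1+B)(s-\omega)[u_n]=1+O(\varepsilon^3|\omega|^2),\qquad s=\frac{\varpi_n-c_n+s_0}{1+B}=O(\varepsilon).$$
Because $G_n(is)=1/K+O(\varepsilon)$, we get
$$\langle[u_n]\rangle_n=\frac{G_n(is)}{1+B}+O(\varepsilon^3)=G_n(is)-2K\sum_{j<n}\frac{r_j^2}{\Delta_j^2}+O(\varepsilon^3).\tag{3.19}$$

**Step 6: the cancellation.** By (2.2), we may replace $\varpi_n$ by $c_n+s$ in (3.18) at a cost of $O(\varepsilon^3)$. Add (3.18) over $j\ne n$ to (3.19), and use $[U]=1$. The terms containing $r_j^2$ cancel, leaving
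$$\frac1{K_n^*}=G\big(i(c_n+s)\big)-K_n\sum_{j<n}\frac{q_j^2\bar\Lambda_j}{\Delta_j^2}+O(\varepsilon^3).$$
The imaginary part and the transversality of the crossing give $s-s_n=O(\varepsilon^2)$. Since $g'=O(\varepsilon)$ between $c_n+s$ and $c_n+s_n$,
$$\operatorname{Re}G(i(c_n+s))=\pi g(c_n+s)=1/K_n^c+O(\varepsilon^3).$$
Taking real parts now yields (3.11). ∎

### 3.3 Bimodal $g$

For two peaks, no window around the threshold needs to be excluded.

**Theorem 3.** *Let $m=2$ and $K_1<K_2<\bar K$. For large $\Omega$, there is a number $K_2^*>K_2^c$ satisfying (1.2) with the following property. A uniformly rotating chimera branches from mixing at $K_1^c$ and is stable for all $K\in(K_1^c,K_2^*)$. At $K_2^*$ it loses stability in a supercritical AH bifurcation, modulo rotations. A stable two-cluster torus exists for all $K\in(K_2^*,\bar K]$.*

*Proof.* Near $K_1$, rotation symmetry puts (3.9) exactly in the form $\dot\zeta=(ic_1+\hat F(|\zeta|^2,K))\zeta$, with $\hat F=F+O(\varepsilon)$. The number $ic_1+\hat F(0,K)$ is the critical eigenvalue of mixing. By (3.5), a stable rotating state appears precisely at $K_1^c$.

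Near $K_2$, use (3.12). The variable $\xi=\zeta e^{-i\phi_1}$ obeys an autonomous planar system with leading term $i(c_2-c_1)\xi$. This system has a unique equilibrium, of size $O(\varepsilon^{2p})$. The real part of its eigenvalues is $\alpha(K)+O(\varepsilon^{2p})$ in $C^1$. It therefore changes sign once, transversally, at a point that we now take as $K_2^*$. Since $\Lambda_1=1+O(\varepsilon)$, formula (3.11) reduces to (1.2).

We finish with the classical return map argument. Let $\rho$ be the signed coordinate on a line through the equilibrium, and let $\Pi$ be the return map after one full turn. Integration in polar coordinates gives
$$\Phi(\rho):=\frac{\Omega}{2\pi}\Big(\frac{\Pi(\rho)}{\rho}-1\Big)=F(\rho^2,K)+O(\varepsilon)\quad\text{in }C^2.$$
So $\Phi$ is strictly concave on a fixed interval about $0$ and negative at its ends. The sign of $\Phi(0)$ is that of $K-K_2^*$, and each cycle produces two zeros of opposite signs. Hence there is no cycle for $K\le K_2^*$. For $K>K_2^*$ there is exactly one, and it is hyperbolic and attracting.

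Theorem 1 covers the remaining values of $K$. The branches agree where the ranges overlap, because the torus of Theorem 1 attracts a neighborhood of fixed size. ∎

Separation is not needed if the chimera interval is short. This is the situation in [14] just after the symmetry of a bimodal density is broken.

**Theorem 4.** *Let $g^\sigma$ be a family of densities satisfying (A1), smooth in $\sigma$ with values in $L^1(\Gamma)$. Suppose that for $\sigma=0$ the only roots of $K_0G=1$ in $\operatorname{Re}\lambda\ge0$ are $i\nu_1\ne i\nu_2$, and that at both roots*
$$\operatorname{Re}G'<0,\qquad \operatorname{Re}(G''/G')<0.$$
*Let $\sigma$ be small, and suppose that the double crossing splits into $K_1^c<K_2^c$. Then the rotating PLS born at $K_1^c$ is stable up to a supercritical AH bifurcation at*
$$K_2^*=K_2^c+O\big((K_2^c-K_1^c)^2\big).$$

The two inequalities say that both arcs of the Penrose curve cross the axis downward and turn clockwise.

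*Proof.* Use (2.3) with $m=1$ and $c_1=0$. Let $\lambda_1,\lambda_2$ be the continuations of the two roots, and put $\zeta_j=\ell_{\lambda_j}(a)$. We have
$$\Upsilon_{\lambda_1}\Upsilon_{\lambda_2}=\frac{\Upsilon_{\lambda_1}-\Upsilon_{\lambda_2}}{\lambda_2-\lambda_1},\qquad G(\lambda_1)=G(\lambda_2).$$
Therefore $\langle\Upsilon_{\lambda_1}\Upsilon_{\lambda_2}\rangle=0$, and $\langle\Upsilon_{\lambda_j}^2\Upsilon_{\lambda_k}\rangle=\langle\Upsilon_{\lambda_j}^2\rangle/(\lambda_k-\lambda_j)$ for $k\ne j$.

On the center manifold, $a=K\sum\zeta_j\Upsilon_{\lambda_j}+O(|\zeta|^3)$ and $H=K(\zeta_1+\zeta_2)+O(|\zeta|^3)$. Apply (3.4) to $-\bar Ha^2$, and remove the nonresonant cubic terms using $\nu_1\ne\nu_2$. This gives
$$\dot\zeta_j=\Big(\lambda_j+\beta_j|\zeta_j|^2+\frac{2K^2}{\lambda_j-\lambda_k}|\zeta_k|^2\Big)\zeta_j+O(|\zeta|^5),\qquad \beta_j=\frac{K^2G''(\lambda_j)}{2G'(\lambda_j)}.$$
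(For even $g$, compare [4, 6].) Put $\alpha_j=\operatorname{Re}\lambda_j$, which is comparable to $K-K_j^c$. The real parts of the cross coefficients are $O(|\alpha_1|+|\alpha_2|)$.

For $\alpha_1>0$, set $(\zeta_1,\zeta_2)=\sqrt{\alpha_1}\,e^{i\phi}(\rho,\xi)$. In the closed system for $(\rho,\xi)$, the quintic remainder is $O(\alpha_1^2)$. Divide the $\rho$-equation by $\alpha_1$ and apply the implicit function theorem. We obtain an equilibrium with $\rho^2=-1/\operatorname{Re}\beta_1+O(\alpha_1)$ and $\xi=O(\alpha_1^2)$.

Its eigenvalues are $-2\alpha_1+O(\alpha_1^2)$ and a complex pair with real part $\alpha_2(1+O(\alpha_1))+O(\alpha_1^2)$. This real part has positive $K$-derivative and vanishes where $\alpha_2=O(\alpha_1^2)$, which gives the estimate for $K_2^*$. The first Lyapunov coefficient there is a positive multiple of $\operatorname{Re}\beta_2+o(1)<0$. ∎

### 3.4 Trimodal $g$

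Equally spaced peaks violate (3.10). In the asymmetric example of [14, Fig. 6], the middle peak locks first and the outer ones follow, so $c_3=2c_1-c_2$. The first two clusters then force the third peak at its own frequency.

**Theorem 5.** *Let $m=3$, $K_2<K_3$ and $c_3=2c_1-c_2$. There is $\delta>0$ such that, for large $\Omega$, equation (2.1) has a $C^1$ family of stable invariant $2$-tori on the whole interval $|K-K_3|\le\delta$. At the left end, this torus is the chimera of Theorem 1. At the right end, it lies on the three-cluster torus of Theorem 1. At the Penrose value $K_3^c$, $|z_3|$ is of exact order $\Omega^{-1/3}$.*

*Proof.* In (3.9), put $\chi=\phi_1-\phi_2$ and $\xi=\zeta e^{-i(2\phi_1-\phi_2)}$. By rotation symmetry these variables obey a closed system, with $|\dot\chi|=\Omega+O(\varepsilon)$ and $\dot\xi=F\xi+O(\varepsilon)$. The return map to $\chi=0$ has the form
$$\xi\mapsto\xi+2\pi\varepsilon\big(F(|\xi|^2,K)\xi+\varepsilon Y(\xi,K)\big),\tag{3.20}$$
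where $Y$ is bounded in $C^2$. Up to $O(\varepsilon)$, $Y(0,K_3)$ is the coefficient of $e^{i(2\phi_1-\phi_2)}$ in $Z(\phi,0,K_3)$.

We compute this coefficient. At $\zeta=0$ both $a_3$ and $b_3$ are $O(\varepsilon)$, so (3.8) gives
$$\varepsilon Z=\ell_0\Big(h_3(a)-h_3(b)+\sum_{k=1,2}\frac{\tilde h_k}{i(c_3-c_k+\omega)}\Big)+O(\varepsilon^2).$$
By (3.6), $h_3(a)-h_3(b)$ contains only the modes $e^{i\phi_1}$ and $e^{i\phi_2}$, up to $O(\varepsilon^2)$. To leading order, the required mode comes only from the term $-K\bar H\langle a_1^2\rangle_1$ of $\tilde h_1$. Its coefficient there is $-K\eta_2q_1$. Thus
$$Y(0,K_3)=Y_0+O(\varepsilon),\qquad Y_0=\pm iK_3\eta_2q_1\ell_0(1).$$
By Lemma 3, $q_1>0$ and $\ell_0(1)=-G_3(0)/(K_3G_3'(0))>0$. So $Y_0\ne0$.

Choose a small $\rho_0$, then $\delta\ll\rho_0^2$, and then $\varepsilon$ small. We look for fixed points $\xi=\rho e^{i\vartheta}$ with $0<\rho\le\rho_0$. The equation $\operatorname{Im}(Ye^{-i\vartheta})=0$ has a unique solution $\vartheta(\rho,K)$ near $\arg Y_0$, with bounded derivatives. The remaining equation is
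$$F(\rho^2,K)+\varepsilon|Y|/\rho=0.\tag{3.21}$$
Its left side has negative $\rho$-derivative, tends to $+\infty$ as $\rho\to0$, and is negative at $\rho_0$. So it has a unique root, which is $C^1$ in $K$.

In the radial and tangential directions, the Jacobian of $F\xi+\varepsilon Y$ at this point is
$$\operatorname{diag}(F+2\rho^2\partial_1F,\ F)+O(\varepsilon).$$
By (3.21), $F\le-\varepsilon|Y_0|/(2\rho_0)$. This dominates the error term when $\rho_0$ is small. Hence the fixed point of (3.20) is hyperbolic and attracting on the whole interval.

At $K=K_3^c$ we have $F(0,K)=O(\varepsilon^2)$, and (3.21) gives $\rho^3\sim\varepsilon|Y_0|/|\partial_1F|$. Also $|z_3|=\rho(1+o(1))+O(\varepsilon)$. At $K=K_3\pm\delta$, (3.21) places our torus within $O(\varepsilon)$ of the torus of Theorem 1. Being invariant, it is contained in that torus. ∎

## 4. Restoring connectivity

We return to a general ring graphon. The eigenvalues of $\mathbf W$ are $\mu_k=\int_0^1W(x)\cos(2\pi kx)\,dx$, and $K$ may have either sign. Suppose that $\kappa=\max_kK\mu_k$ is positive, and let $k^*\ge0$ be the largest index at which the maximum is attained. For the nearest-neighbor coupling of [14], $k^*=0$ when $K>0$, and $k^*>0$ when $K<0$.

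Twisted PLS of a single peak were studied near onset in [5], and for Lorentzian frequencies in [16]. Lemma 3 gives the stability of those with twist $\pm k^*$ at every amplitude, and this carries Theorem 1 over to rings.

**Theorem 6.** *Fix $K$ with $\kappa\notin\{K_1,\dots,K_m\}$, and let $d$ be the number of indices with $K_j<\kappa$. For large $\Omega$ and every choice of $k_1,\dots,k_d\in\{k^*,-k^*\}$, equation (2.1) has a stable invariant $d$-torus on which*
$$z_j=r_je^{i(\phi_j+2\pi k_jx)}+O(\varepsilon),\quad\dot\phi_j=c_j+O(\varepsilon)\quad(j\le d),\qquad z_j=O(\varepsilon)\quad(j>d).$$
*Here $r_j$ is evaluated at coupling $\kappa$. In particular, if $k^*>0$ and $0<d<m$, then at least $2^d$ stable twisted chimeras coexist.*

*Proof.* Lemma 4 holds with $K\mathbf W$ in place of $K$. The proof of Theorem 1(b) uses an isolated peak only through property (S), so it suffices to verify (S). Since $\mathbf W$ is compact on $C(\mathbb S)$, we only need to locate the eigenvalues with $\operatorname{Re}\lambda\ge0$.

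At $b=0$ they solve $K\mu_lG_j(\lambda)=1$ for some $l$. By Lemma 3, $\lambda$ must be real, and then the left side is at most $\kappa/K_j$. So there are none if $\kappa<K_j$.

Let $\kappa>K_j$ and $k=\pm k^*$. The function $A_je^{2\pi ikx}$, with $A_j$ taken at coupling $\kappa$, is an equilibrium. Put $b=e^{2\pi ikx}(A_j+w)$. The linearized equation for $w$ commutes with translations in $x$. On the Fourier mode $e^{2\pi ilx}$, condition (3.3) becomes
$$\mathbf J(\lambda)^{-1}\mathbf z=\mathbf D_l\mathbf z,\qquad \mathbf D_l=\operatorname{diag}(K\mu_{k+l},\,K\mu_{k-l}).$$

If $\lambda$ is not real, the imaginary parts of $1/P_+$ and $1/P_-$ have the same strict sign. Then $\mathbf z^*\mathbf J^{-1}\mathbf z$ is not real, whereas $\mathbf z^*\mathbf D_l\mathbf z$ is. So $\lambda$ is not an eigenvalue.

If $\lambda\ge0$, Lemma 3 gives
$$\mathbf z^*\mathbf J^{-1}\mathbf z\ge\kappa|\mathbf z|^2\ge\mathbf z^*\mathbf D_l\mathbf z.$$
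Equality forces $\lambda=0$, $\mathbf z\parallel(1,-1)$ and $\mathbf D_l=\kappa I$. For $l\ne0$, one of $|k\pm l|$ exceeds $k^*$, so $\mathbf D_l\ne\kappa I$. Only $l=0$ remains. That is the problem of Section 3.1, where the eigenvalue $0$ is simple. ∎

## 5. Discussion

For well separated peaks, the Penrose diagram counts the clusters of a nonlinearly stable state, and formula (3.11) explains why it also locates the transitions so well. A coherent cluster changes the response of its own peak and that of the peak about to lock. By (3.18) and (3.19), the terms of order $r_j^2/\Omega^2$ in these two effects cancel. What survives comes from the wave at the mirror frequency $2c_j-c_n$ and is proportional to $q_j^2=O(r_j^4)$. It delays the transition. Theorem 5 shows that some nonresonance condition is necessary.

The results have limits. Stability is local and is proved for perturbations that are analytic in the frequency. The required separation is not explicit, so we do not certify the particular parameter values simulated in [14]. For $n\ge3$, Theorem 2 does not describe the dynamics in a window of width $2\Omega^{-p}$ about $K_n^*$, although $p$ is arbitrary. Finally, we have not treated the cusp of the Penrose curve, where the two critical frequencies merge.
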